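# Global stability in the nonlinear May–Wigner model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fyodorov and Khoruzhenko showed that a large damped system with homogeneous Gaussian interactions has a single equilibrium once the damping exceeds May's threshold. The dynamics is in general not a gradient flow, so this leaves open whether trajectories reach that equilibrium. For every mixture of gradient and divergence-free interactions, we prove that the trajectory from any prescribed bounded initial state converges exponentially, with probability tending to one. For divergence-free interactions, all trajectories converge simultaneously and at the optimal rate. This is a case of a sharp stability criterion that allows a general linear part.

**AMS 2020 Mathematics Subject Classification:** 34F05, 34D23, 60G15, 60B20.

**Keywords:** May–Wigner transition, Gaussian vector field, global attractor, change of measure, Sudakov minoration.

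## 1 Introduction

The *May–Wigner transition* is the loss of stability of a large linear system $\dot x=-mx+Jx$ when $m$ falls below $1$, where $J$ has independent entries of variance $1/N$ [15]. We study the nonlinear version introduced by Fyodorov and Khoruzhenko [8],
$$\dot x=-mx+f(x),\qquad x\in\mathbb R^N. \tag{1.1}$$
Here $f$ is a homogeneous isotropic Gaussian vector field. A fraction $\tau$ of it is a gradient, and the rest is divergence free.

The mean number of equilibria tends to $1$ if $m>1$ and grows exponentially if $m<1$ [8]. In the first case the equilibrium is locally stable, and [1] calls $m>1$ the region of absolute stability. Unequal damping rates and typical counts are studied in [10, 11].

Counting equilibria does not determine the dynamics. A unique stable equilibrium can coexist with limit cycles or chaotic sets, and its basin can be small. Basins and global dynamics are among the questions raised in [1, 8]; see also [14, Problem 6.3]. For gradient systems the energy bridges this gap, as in Huang and Sellke [9]. For related non-gradient models there are mean-field predictions [7, 18]. The elementary contraction argument needs the symmetric part of the Jacobian to be negative everywhere, and at $\tau=0$ this fails even at a single given point when $m<\sqrt2$. We know of no earlier convergence theorem for (1.1) with $\tau<1$ that reaches the threshold.

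Our first result concerns fields with independent components. We give a sharp condition under which one equilibrium attracts all of $\mathbb R^N$ (Theorem 2.4). It follows that for $\tau=0$ the system (1.1) is globally exponentially stable for every $m>1$.

The difficulty is that an exceptional initial state may depend on the field. For stochastic flows, this is handled by combining two-point estimates with large deviations of the one-point motion [6]. Ling and Scheutzow [13] add a change of measure whose exponential cost is outweighed by the large deviation bound. We use this scheme with the dimension as the large parameter. A randomly kicked orbit can follow any given orbit at a cost that does not grow with time. An orbit that never nearly returns has an arbitrarily large deviation rate. Once an orbit does return, the cost can be made so small that any remaining motion is excluded. The averaged Gaussian densities in this argument are in the spirit of Ben Arous and Guionnet [2].

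Our second result covers every $\tau\in[0,1]$ and every $m>1$. The trajectory from any prescribed bounded initial state converges, and the limit does not depend on that state (Theorem 2.7). For $0<\tau<1$ we exclude exceptional, field-dependent initial states only under a stronger condition on $m$. Whether they exist just above the threshold remains open.

### Structure of the paper

Section 2 states the results. Section 3 contains the Gaussian estimates, and Section 4 constructs the kicked orbits. The general criterion is proved in Section 5, and the model (1.1) is treated in Section 6. Appendix A bounds the Jacobian at a given point.

## 2 Notation and main results

### 2.1 Notation

We write $|\cdot|$ for the Euclidean norm and $B_R$ for the closed ball of radius $R$ about $0$. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{HS}$. For an $N\times N$ matrix $M$ put
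$$\|M\|_2=N^{-1/2}\|M\|_{HS},\qquad \mu_\lambda(M)=\inf_{\operatorname{Re}z\ge-\lambda}s_{\min}(z-M),$$
where $s_{\min}$ is the least singular value.

The density of $\mathcal N(0,\varepsilon^2I/N)$ is $\gamma_\varepsilon$. A *unit Gaussian* is a vector with density $\gamma_1$.

An event holds *with overwhelming probability* (w.o.p.) if its probability is at least $1-e^{-aN}$ for some $a>0$ and all large $N$. Here $a$ and the threshold for $N$ may depend on all fixed parameters. Constants $C,c>0$ depend only on the parameters of the theorem being proved, and subscripts show further dependence. They never depend on $N$.

### 2.2 Preliminaries

We use Gaussian concentration and isoperimetry, the Sudakov–Fernique inequality and Sudakov minoration [12]. We also need two facts about random matrices.

**(R1)** Let $J=\sqrt\tau J_1+\sqrt{1-\tau}J_2$, where $J_1$ is a GOE matrix and $J_2$ is an independent real Ginibre matrix, both with off-diagonal variance $1/N$. Let $\mathcal E_\tau$ be the filled ellipse with real and imaginary semi-axes $1+\tau$ and $1-\tau$. For each $\delta>0$ there is $c>0$ such that, with probability tending to one, $s_{\min}(z-J)\ge c$ whenever $\operatorname{dist}(z,\mathcal E_\tau)\ge\delta$ [17, Theorem 2.10].

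The spectral distribution of $J$ converges to the uniform law on $\mathcal E_\tau$ [16], or to the semicircle law if $\tau=1$. For $0<g<1$ the logarithmic potential of this law at $1/g+\tau g$ is $\tau g^2/2-\log g$. Hence, for $m>1$,
$$N^{-1}\log|\det(m+\tau/m-J)|\to\log m+\frac{\tau}{2m^2}\quad\text{in probability}. \tag{2.1}$$

**(R2)** Let $J$ have independent $\mathcal N(0,\sigma^2/N)$ entries, and let $D_i,D_i'$ be deterministic with bounded norms. By Wick's formula (asymptotic freeness [19]), in probability,
$$N^{-1}\operatorname{tr}\big[(D_0JD_1\cdots JD_k)^*(D_0'JD_1'\cdots JD_l')\big]=\delta_{kl}\,\sigma^{2k}\prod_{i=0}^kN^{-1}\operatorname{tr}(D_i^*D_i')+o(1).$$

Call a centred Gaussian field $f:\mathbb R^N\to\mathbb R^N$ *$K$-regular* if it has three mean-square derivatives and
$$\mathbb E\langle u,D^jf(x)[v_1,\dots,v_j]\rangle^2\le K/N\qquad(0\le j\le3)$$
for all $x$ and all unit vectors $u,v_i$. We always take a $C^2$ version.

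**Lemma 2.1.** *If $f$ is $K$-regular, then w.o.p.*
$$|f(x)|+\|Df(x)\|+\|D^2f(x)\|\le C\sqrt{\log(2+|x|)}\quad\text{for all }x.$$

*Proof.* On a unit ball, the supremum of each term is the supremum of a Gaussian process on a bounded subset of $\mathbb R^{4N}$. Its variances are at most $C/N$, and its increments have variance at most $C/N$ times the squared distance. By Sudakov–Fernique and concentration, it exceeds $C+t$ with probability at most $e^{-cNt^2}$. Cover $B_n$ by $(3n)^N$ unit balls, take $t=C\sqrt{\log(2+n)}$, and sum over $n$. ∎

If $\|M\|\le C_0$ and $\mu_\lambda(M)\ge c_0$, then $\mu_{\lambda+c_0/2}(M)\ge c_0/2$. Cauchy's formula then gives
$$\|e^{tM}\|\le Ce^{-(\lambda+c_0/2)t}. \tag{2.2}$$
The stability estimate we aim for is
$$|x(t)-x^*|\le Ce^{-\lambda t}|x(0)-x^*|\qquad(t\ge0). \tag{2.3}$$

**Lemma 2.2.** *Given $\lambda,c_0,C_0>0$, there are $\delta_1,r_1,C>0$ with the following property. Suppose that $\|DF\|,\|D^2F\|\le C_0$ and $|e|+\|De\|\le\delta_1$ on the unit ball about $a$. Suppose also that $|F(a)|\le\delta_1$ and $\mu_\lambda(DF(a))\ge c_0$. Then $\dot x=F(x)+e(x)$ has an equilibrium $x^*$ with $|x^*-a|\le r_1$, and (2.3) holds whenever $|x(0)-x^*|\le2r_1$.*

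*Proof.* Put $M=DF(a)$ and $|v|_a=\sup_{t\ge0}e^{(\lambda+c_0/2)t}|e^{tM}v|$. By (2.2), $|v|\le|v|_a\le C|v|$.

If $\delta_1$ is small, then on a small fixed $|\cdot|_a$-ball about $a$ the map $x\mapsto F(x)+e(x)-Mx$ is $c_0/2$-Lipschitz for this norm. On that ball the flow contracts at rate $\lambda$, and $\frac{d^+}{dt}|x-a|_a\le-\lambda|x-a|_a+C\delta_1$. So the ball is forward invariant and contains an equilibrium within $C\delta_1$ of $a$. ∎

### 2.3 Main results

Consider
$$\dot x=F(x):=Ax+b(x)+f(x), \tag{2.4}$$
where $A$ and $b$ are deterministic. All data except $K$ and $\lambda$ may depend on $N$.

**Assumption 2.3.** For some $K\ge2$ and $\lambda\in[1/K,K]$ the following hold.

1. $\|A\|\le K$ and $\mu_\lambda(A)\ge1/K$.
2. $b\in C^2$, with $|b(0)|\le K$, $\|Db\|\le\ell$ and $\|D^2b\|\le K$.
3. $f$ is stationary and $K$-regular, its components are i.i.d., and $\mathbb E|f(x)-f(y)|^2\le\sigma^2|x-y|^2$.
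4. $\sigma\rho_2+\ell\rho_\infty\le1-1/K$, where
$$\rho_2=\sup_{\operatorname{Re}z\ge-\lambda}\|(z-A)^{-1}\|_2,\qquad\rho_\infty=\sup_{\operatorname{Re}z\ge-\lambda}\|(z-A)^{-1}\|.$$

If these conditions hold with $\lambda=0$, the resolvent identity gives them for a small $\lambda>0$ and a larger $K$.

**Theorem 2.4.** *Under Assumption 2.3 there are $C,c>0$ such that w.o.p. the following holds. For every $C^1$ field $e$ with $|e|+\|De\|\le c$, the system $\dot x=F(x)+e(x)$ has an equilibrium $x^*$, and all its solutions satisfy (2.3).*

For $b=0$, condition 4 is sharp.

**Proposition 2.5.** *Let $\lambda\ge0$ and $b=0$, and let conditions 1 and 3 hold. Suppose that $Df(x)$ has independent entries of variance $\sigma^2/N$ and that $\sigma\rho_2\ge1+1/K$. For all $R,C_0$ and $\lambda'>\lambda$ there is $T$ such that w.o.p.*
$$\max_{t\le T}e^{\lambda't}\|e^{tDF(x)}\|>C_0\quad\text{for every }x\in B_R.$$

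**Example 2.6.** Let $b=0$ and $A=-\operatorname{diag}(m_i)$, with rates in a fixed compact subset of $(0,\infty)$. The threshold for global stability is $\sigma^2N^{-1}\sum_im_i^{-2}=1$.

Now let $A$ consist of blocks $\begin{pmatrix}-m&\omega\\-\omega&-m\end{pmatrix}$. For large $\omega$ the equilibrium is unique, because $-A^{-1}f$ is a contraction on a ball containing all equilibria. Yet $\rho_2\ge1/(\sqrt2m)$ at $\lambda=0$. So, for $f$ as in Proposition 2.5, (2.3) fails if $\sigma>\sqrt2m$. Uniqueness of the equilibrium and stability therefore have different thresholds in general.

We now specify (1.1). Up to a change of time scale, the field of [8] is
$$f_i=-\sqrt\tau\,\partial_iV+\sqrt{1-\tau}\sum_j\partial_jU_{ij},\qquad U_{ij}=-U_{ji}.$$
The fields $V$ and $U_{ij}$, $i<j$, are independent centred Gaussian fields with covariances $N^{-1}\Gamma_V(|x-y|^2/2)$ and $N^{-2}\Gamma_U(|x-y|^2/2)$. Each $\Gamma$ has the form $\Gamma(u)=\int_0^\infty e^{-ku}\nu(dk)$, where $\nu$ is finite and $\int k^2d\nu=1$. For smoothness we assume $\int k^4d\nu<\infty$.

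**Theorem 2.7.** *Let $\phi_t$ be the flow of (1.1), with $m>0$ and $\tau\in[0,1]$.*

*(a) Let $m>1$, $0<\lambda<(m-1)(m-\tau)/m$ and $R>0$. There are a constant $C$ and a random point $x^*$ such that*
$$\lim_{N\to\infty}\ \inf_{|x|\le R}\mathbb P\big(|\phi_t(x)-x^*|\le Ce^{-\lambda t}\ \text{for all }t\ge0\big)=1.$$

*(b) There is $\kappa\ge1$, depending only on $\Gamma_V,\Gamma_U$, with the following property. If*
$$0<\lambda<m-\sqrt{1-\tau}-\kappa\sqrt\tau,$$
*then w.o.p. there is an equilibrium for which all solutions satisfy (2.3). For $\tau=0$ this covers every $m>1$ and every $\lambda\in(0,m-1)$.*

*(c) If $\tau=0$ and $\lambda>\max(m-1,0)$, then for every $C$, w.o.p. there is no equilibrium for which all solutions satisfy (2.3).*

By (a) and Fubini's theorem, the basin of $x^*$ has mass tending to one, in probability, under any deterministic probability measures on $B_R$.

## 3 Gaussian estimates at adaptively chosen points

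Assumption 2.3 is in force until the end of the proof of Theorem 2.4, and in Appendix A.

For a positive definite $n\times n$ matrix $Q$, let $P_Q$ be the centred Gaussian law on $(\mathbb R^N)^n$ with covariance $Q\otimes I/N$, and let $p_Q$ be its density.

Let $f$ be a centred Gaussian field with i.i.d. components, on any index set. Suppose that $y_k=f(x_k)+\eta\zeta_k$ for $0\le k<n$, where the $\zeta_k$ are independent unit Gaussians and $x_k$ is a function of $y_0,\dots,y_{k-1}$. Given $f$, the density of $y$ is $\prod_k\gamma_\eta(y_k-f(x_k))$. Averaging over $f$ with $y$ fixed shows that $y$ has density
$$p_{Q(y)}(y),\qquad Q(y)_{kj}=\mathbb E\langle f(a),f(a')\rangle\big|_{a=x_k,\,a'=x_j}+\eta^2\delta_{kj}. \tag{3.1}$$

The next lemma removes the dependence of $Q$ on $y$. Let $\mathcal C$ be the set of $Q\ge\eta^2I$ with diagonal entries at most $D$. For a seminorm $q$ put $\bar q(Q)=(E_Qq^2)^{1/2}$. Given a finite family of seminorms, define
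$$\mathcal A_Q(u)=\{y:\ q(y)\ge\bar q(Q)+u\text{ for every }q\text{ in the family}\},$$
$$\mathcal W=\int\sup_{Q\in\mathcal C}p_Q(y)\mathbf 1_{\mathcal A_Q(2)}(y)\,dy.$$

**Lemma 3.1.** *Fix $n,\eta,D,B$, and suppose that each seminorm satisfies $q(y)\le B\max_k|y_k|$. Suppose that, for large $N$, $P_Q(\mathcal A_Q(1))\le e^{-aN}$ for all $Q$ with diagonal at most $2D$. Then $\mathcal W\le e^{-aN/2}$ for large $N$. The last hypothesis always holds with $a=1/(4B^2D)$.*

*Proof.* Fix a small $\theta>0$. By compactness there is a finite set of matrices, independent of $N$, such that every $Q\in\mathcal C$ satisfies $Q\le Q'\le e^{2\theta}Q$ for some $Q'$ in the set. Then $p_Q\le e^{\theta nN}p_{Q'}$.

Since $\bar q(Q)\le B\sqrt{nD}$, we also have $\bar q(Q')\le e^\theta\bar q(Q)\le\bar q(Q)+1$. So $\mathcal A_Q(2)\subset\mathcal A_{Q'}(1)$. Summing over $Q'$, with $\theta n<a/2$, proves the first claim.

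For the second, write $y_k=G\psi_k$. Here the $\psi_k\in\mathbb R^n$ have Gram matrix $Q$, and $G$ is $N\times n$ with independent $\mathcal N(0,1/N)$ entries. The map $G\mapsto q(G\psi)$ is $B\sqrt{2D}$-Lipschitz, so concentration applies. ∎

For functions on $[0,L]$ define
$$(Sy)(t)=\int_0^te^{(t-s)A}y(s)\,ds,\qquad\|y\|_L^2=\int_0^Le^{2\lambda t}|y(t)|^2dt.$$

**Lemma 3.2.** *(i) We have $\|Sy\|_L\le\rho_\infty\|y\|_L$. If the coordinates of $y$ are i.i.d. centred processes, then $\mathbb E\|Sy\|_L^2\le\rho_2^2\,\mathbb E\|y\|_L^2$.*

*(ii) If $\dot u=Au+\beta+y$, where $|\beta|\le\ell|u|$ and $\|Sy\|_L\le\sigma\rho_2\|u\|_L+a$, then $\|u\|_L\le C(|u(0)|+a)$.*

*Proof.* After multiplication by $e^{\lambda t}$, the operator $S$ has Fourier multiplier $(i\omega-\lambda-A)^{-1}$. For i.i.d. centred coordinates, the covariance of the Fourier transform at each frequency is a multiple of the identity. So (i) follows from Plancherel's theorem.

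For (ii), write $u=e^{tA}u(0)+S\beta+Sy$ and use (2.2) and condition 4. ∎

We will often use that
$$|u(L)|\le Ce^{-\lambda L}\|u\|_L\quad\text{if }|\dot u|\le C|u|\text{ and }L\ge1. \tag{3.2}$$

Given a step $h>0$, identify $y\in(\mathbb R^N)^n$ with the function $y(t)=y_{\lfloor t/h\rfloor}$. For times $s_1,\dots,s_r\in[0,nh-L]$, $r\ge2$, put
$$\Delta_{ij}y=y(s_i+\cdot)-y(s_j+\cdot),\qquad q_{ij}(y)=\|S\Delta_{ij}y\|_L\qquad(i\ne j).$$

**Lemma 3.3.** *For the family $(q_{ij})$ and $D=K+1$ we have $\mathcal W\le e^{-c_LN\log r}$ for large $N$. The constant $c_L$ does not depend on $r,n,h,\eta$ or the times $s_i$.*

*Proof.* Write $y=G\psi$ as above, with $|\psi_k|^2\le2D$. By concentration, the set
$$\mathcal G=\{G:\ q_{ij}(G\psi)\le\bar q_{ij}(Q)+\tfrac12\text{ for all }i\ne j\}$$
has probability at least $1/2$ for large $N$.

Suppose that $G\psi\in\mathcal A_Q(1)$ and $G'\in\mathcal G$, and put $H=G-G'$. Then $q_{ij}(H\psi)\ge1/2$ for all $i\ne j$.

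The operator $T\varphi=S(H\varphi)$ has kernel $e^{(t-s)A}H\mathbf 1_{s<t}$. So its Hilbert–Schmidt norm, for the norms $\|\cdot\|_L$, is at most $C_L\|H\|_{HS}$. The functions $\varphi_i=\psi(s_i+\cdot)$ have norm at most $C_L$, and their images are $1/2$-separated. For a cylindrical standard Gaussian $g$, Sudakov minoration gives
$$c\sqrt{\log r}\le\mathbb E\max_i\langle g,T\varphi_i\rangle\le C_L\,\mathbb E\|T^*g\|_L\le C_L\|H\|_{HS}.$$
So $G$ is at distance at least $c_L\sqrt{\log r}$ from $\mathcal G$. Gaussian isoperimetry gives $P_Q(\mathcal A_Q(1))\le e^{-c_LN\log r}$, and Lemma 3.1 finishes the proof. ∎

## 4 Contraction in most directions and kicked orbits

Let $\Omega_0$ be the event of Lemma 2.1, and let $\phi_t$ be the flow of (2.4).

On $\Omega_0$, if $|e|\le1$, then $|b(x)+f(x)+e(x)|\le(\ell+\frac1{2K^2})|x|+C$. Since $\rho_\infty(\ell+\frac1{2K^2})\le1-\frac1{2K}$, Lemma 3.2(i) gives $\|x\|_t\le C(|x(0)|+e^{\lambda t})$ for every solution of $\dot x=F+e$. Together with $|\dot x|\le C(|x|+1)$, this yields
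$$|x(t)|\le C\big(e^{-\lambda t}|x(0)|+1\big). \tag{4.1}$$

Fix $R=C+1$, with $C$ from (4.1). A *confined orbit* is a solution $\bar x:[0,\infty)\to B_R$ of (2.4). Its time shifts are again confined. On $\Omega_0$, the fields $F,f$ and their first two derivatives are bounded by a constant on $B_{R+1}$.

**Lemma 4.1.** *There is $C_1$ such that, for each integer $L\ge1$, w.o.p. every confined orbit satisfies*
$$\|D\phi_L(\bar x(0))\|_2\le C_1e^{-\lambda L}.$$

*Proof.* Let $h=L/n$ be small, depending on $L$. Fix $a_0,\dots,a_{n-1}\in B_R$ and put $J_k=Df(a_k)$. Define $M(0)=I$ and
$$\dot M(t)=(A+Db(a_k))M(t)+J_kM(kh)\quad\text{on }[kh,(k+1)h).$$
Let $Z^2=\int_0^Le^{2\lambda t}\|M(t)\|_2^2\,dt$.

*Step 1. The typical size of $Z$.* Let $v(0)=g$ be an independent unit Gaussian, and let
$$\dot v=(A+Db(a_k))v+y_k,\qquad y_k=J_kv(kh)+h\zeta_k.$$
With probability tending to one, $|g|\le2$, $|v|+|\dot v|\le C_L$ and $|v-Mg|\le C_Lh$ on $[0,L]$.

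Given $g$, formula (3.1) applies to the field $(k,v)\mapsto J_kv$, with $Q_{kk}\le\sigma^2|v(kh)|^2+h^2$. For $q(y)=\|Sy\|_L$, Lemma 3.2(i) gives $\bar q(Q)\le\sigma\rho_2\|v\|_L+C_Lh$ on the event above. By Lemma 3.1,
$$\|Sy\|_L\le\sigma\rho_2\|v\|_L+3$$
with probability tending to one. Lemma 3.2(ii) then gives $\|Mg\|_L\le C$.

Given $f\in\Omega_0$, the variable $\|Mg\|_L^2$ has mean $Z^2$ and variance at most $C_L/N$. Hence $\mathbb P(Z\le C)\to1$, uniformly in $(a_k)$, with $C$ independent of $L$.

*Step 2. Concentration at speed $N^2$.* Project each $J_k$, in the Hilbert–Schmidt metric, onto an operator norm ball of large constant radius. This changes nothing on $\Omega_0$. The resulting function $\tilde Z$ is $C_LN^{-1/2}$-Lipschitz in the Hilbert–Schmidt metric. The covariance operator of $(J_k)$ has norm at most $n\sigma^2/N$. Therefore
$$\mathbb P(\tilde Z>C+1)\le e^{-c_LN^2}.$$
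An $h$-net of $B_R$ gives only $e^{C_LN}$ choices of $(a_k)$. So w.o.p. $Z\le C+1$ for all of them.

*Step 3. True orbits.* Choose net points with $|a_k-\bar x(kh)|\le h$. Gronwall's inequality gives $\|D\phi_t-M(t)\|\le C_Lh$, where $D\phi_t=D\phi_t(\bar x(0))$. Hence $\int_0^Le^{2\lambda t}\|D\phi_t\|_2^2dt\le C$. Finally, $\|D\phi_L\|_2\le C\|D\phi_t\|_2$ for $t\in[L-1,L]$. ∎

We now define the kicked orbit. Given a constant $\Lambda$ and integers $L_0,j_*\ge1$, put
$$L_j=L_0+j,\qquad t_0=0,\qquad t_{j+1}=t_j+L_j,\qquad\varepsilon_j=e^{-\Lambda L_j}.$$
Choose $h\le\varepsilon_{j_*}^2$ with $1/h$ an integer. The right-continuous process $X$ on $[0,t_{j_*})$ solves
$$\dot X=AX+b(X)+y_k\ \text{ on }[kh,(k+1)h),\qquad y_k=f(X(kh))+h\zeta_k,$$
and jumps by $\varepsilon_jz_j$ at $t_j$ for $1\le j<j_*$. All $z_j$ and $\zeta_k$ are independent unit Gaussians. The path $X$ is a function of $(X(0),y,z)$ that does not involve $f$.

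For a confined orbit $\bar x$, let $\mathcal S$ be the event that $|X(0)-\bar x(0)|\le2\varepsilon_0$ and, for all $j<j_*$ and $t\in[t_j,t_{j+1})$,
$$|X(t)-\bar x(t)|+|X(h\lfloor t/h\rfloor)-\bar x(t)|+|y(t)-f(\bar x(t))|+h\le e^{-L_j}. \tag{4.2}$$

**Lemma 4.2.** *There are constants $\Lambda$ and $L_*$ such that, for all $L_0\ge L_*$ and all $j_*$, w.o.p. the following holds for every confined orbit. If $X(0)$ has density $\gamma_{\varepsilon_0}(\cdot-\bar x(0))$, then*
$$\mathbb P(\mathcal S\mid f)\ge\exp(-e^{-\lambda L_0}N).$$

*Proof.* Fix $f\in\Omega_0$ for which Lemma 4.1 holds at every $L_j$, $j<j_*$. Condition on the $\zeta_k$ and assume that all have norm at most $2$. This has probability at least $1/2$ for large $N$.

Write $X(t_j)=\bar x(t_j)+\varepsilon_jg_j$ and $M_j=D\phi_{L_j}(\bar x(t_j))$. The symmetric set
$$G_j=\{g:\ |g|\le2,\ |M_jg|\le2C_1e^{-\lambda L_j}\}$$
has $\gamma_1$-measure at least $1/2$, by Markov's inequality. Given the past, $g_j$ is a unit Gaussian shifted by
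$$d_j=(X(t_j-)-\bar x(t_j))/\varepsilon_j,\qquad d_0=0.$$
By the Cameron–Martin formula and symmetry, $g_j\in G_j$ has conditional probability at least $\frac12e^{-N|d_j|^2/2}$.

Suppose that $g_j\in G_j$. By Gronwall's inequality, the left side of (4.2) is at most $e^{C_2L_j}\varepsilon_j$ as long as $X$ stays in $B_{R+1}$. By Taylor's formula, under the same proviso,
$$|X(t_{j+1}-)-\bar x(t_{j+1})-\varepsilon_jM_jg_j|\le e^{C_2L_j}\varepsilon_j^2.$$
The constant $C_2$ does not depend on $\Lambda$, so we may take $\Lambda=C_2+\lambda+1$. Then $X$ does stay in $B_{R+1}$, and (4.2) holds on this block. Since $\varepsilon_j/\varepsilon_{j+1}=e^\Lambda$, we also get $|d_{j+1}|\le Ce^{-\lambda L_j}$.

Multiplying the conditional probabilities gives
$$\mathbb P(\mathcal S\mid f)\ge2^{-j_*-1}\exp(-Ce^{-2\lambda L_0}N).$$
This is enough if $L_*$ and $N$ are large. ∎

## 5 Global stability for fields with independent components

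### 5.1 Every orbit comes almost to rest

Given times $s_1,\dots,s_r$ and a window length $L$, we always choose $j_*$ so that $X$ is defined at all times under consideration. Let $Q$ be the matrix (3.1) at the points $X(kh)$, with $\eta=h$. Let $\mathcal B$ be the event $\{y\in\mathcal A_Q(2)\}$ for the family $(q_{ij})$.

**Lemma 5.1.** *For each $\delta>0$ there is $L=L(\delta)$ with the following property on $\Omega_0$. Suppose that a confined orbit satisfies $|\bar x(s_i+L)-\bar x(s_j+L)|\ge\delta$ for all $i\ne j$. Suppose also that the bound in (4.2) is at most $ce^{-\lambda L}$ on every window $[s_i,s_i+L]$. Then $\mathcal S\subset\mathcal B$.*

*Proof.* Put $u=\Delta_{ij}\bar x$. By (3.2), $\|u\|_L\ge c\delta e^{\lambda L}$, while $|u(0)|\le2R$. For large $L$, Lemma 3.2(ii) therefore forces
$$\|S\Delta_{ij}f(\bar x)\|_L>\sigma\rho_2\|u\|_L+3.$$
On $\mathcal S$, the left side differs from $q_{ij}(y)$ by at most $1/2$.

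Also, $Q_{kk}+Q_{ll}-2Q_{kl}\le\sigma^2|X(kh)-X(lh)|^2+2h^2$. So Lemma 3.2(i) and (4.2) give $\bar q_{ij}(Q)\le\sigma\rho_2\|u\|_L+1/2$. ∎

Let $w(x_0,y,z)\ge0$ satisfy $\int w\,dx_0\le\Theta$ for all $(y,z)$, and put
$$\mathcal I=\int\mathbb E[w\mathbf 1_{\mathcal B}\mid f,\ X(0)=x_0]\,dx_0.$$
Average over $f$ using (3.1), and bound the resulting integrand by taking the supremum over $Q$. Then integrate in $x_0$. Lemma 3.3 gives
$$\mathbb E\,\mathcal I\le\Theta\,\mathcal W\le\Theta\,e^{-c_LN\log r}. \tag{5.1}$$
We apply this with two different weights.

**Proposition 5.2.** *For all $\delta,p_0>0$ there is a finite set of pairs $(s,p)$, with $p\ge p_0$ and independent of $N$, such that w.o.p. every confined orbit satisfies $|\bar x(s+p)-\bar x(s)|<\delta$ for one of these pairs.*

*Proof.* Take $L_0=L_*$, $L=L(\delta)$ and $w=\gamma_1(x_0)$, so that $\Theta=1$. Put $s_i=ip_1$ for $1\le i\le r$. Choose $p_1\ge p_0$ so large that the bound in (4.2) is at most $ce^{-\lambda L}$ from time $p_1$ on.

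Suppose that the points $\bar x(s_i+L)$ of some confined orbit are $\delta$-separated. On $\mathcal S$,
$$\gamma_1(x_0)\ge\varepsilon_0^Ne^{-N(R+1)^2/2}\gamma_{\varepsilon_0}(x_0-\bar x(0)).$$
On the event of Lemma 4.2, Lemma 5.1 then gives $\mathcal I\ge e^{-C_3N}$, with $C_3$ independent of $r$. Choose $r$ with $c_L\log r\ge C_3+1$. By (5.1) and Markov's inequality, $\mathbb P(\mathcal I\ge e^{-C_3N})\le e^{-N}$. ∎

**Proposition 5.3.** *For every $\delta_0>0$ there is $T_0$ such that w.o.p. every confined orbit satisfies $|F(\bar x(t))|\le\delta_0$ for some $t\le T_0$.*

*Proof.* Confined orbits have bounded acceleration. So there is $\theta>0$ such that $|F(\bar x(t))|>\delta_0$ implies $|\bar x(t+\theta)-\bar x(t)|\ge\theta\delta_0/2$. Take $r=2$, $s_1=0$, $s_2=\theta$ and $L=L(\theta\delta_0/2)$, and put $a=c_L\log2$.

For fixed $(y,z)$ and $p\ge1$, the map $x_0\mapsto X(p)$ is $C_4e^{-\lambda p}$-Lipschitz, by Lemma 3.2(ii) and (3.2). Choose the remaining parameters in this order:

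- $L_0\ge L_*$ such that $e^{-L_0}\le ce^{-\lambda L}$ and $e^{-\lambda L_0}\le a/4$;
- $\delta>0$ such that $4\delta/\varepsilon_0+2\delta^2/\varepsilon_0^2\le a/4$;
- $p_0\ge1$ such that $1-C_4e^{-\lambda p_0}\ge e^{-a/4}$ and the bound in (4.2) is at most $\delta$ from time $p_0$ on.

Fix $p\ge p_0$ and use the weight
$$w=\gamma_{\varepsilon_0}(x_0-X(p)).$$
The map $x_0\mapsto x_0-X(p)$ is injective and has Jacobian at least $e^{-aN/4}$. So we may take $\Theta=e^{aN/4}$, and (5.1) gives $\mathbb E\,\mathcal I\le e^{-3aN/4}$.

Suppose that a confined orbit satisfies
$$|\bar x(p)-\bar x(0)|<\delta\quad\text{and}\quad|F(\bar x(L))|>\delta_0. \tag{5.2}$$
On $\mathcal S$ we have $|X(p)-\bar x(0)|\le2\delta$ and $|x_0-\bar x(0)|\le2\varepsilon_0$. Hence $w\ge e^{-aN/4}\gamma_{\varepsilon_0}(x_0-\bar x(0))$. Lemmas 4.2 and 5.1 give $\mathcal I\ge e^{-aN/2}$. By Markov's inequality, w.o.p. no confined orbit satisfies (5.2).

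Apply this to the finitely many $p$ in Proposition 5.2 and to the shifted orbits $\bar x(s+\cdot)$. ∎

### 5.2 Approximate equilibria

The next lemma is a first moment bound for approximate zeros. Approximate critical points play a corresponding role for gradient systems in [9]. We state it in a form that also serves Section 6.

**Lemma 5.4.** *Let $F=F_0+f$. Assume that $F_0$ is deterministic and injective, with $\|DF_0\|$, $\|(DF_0)^{-1}\|$ and $\|D^2F_0\|$ bounded by a constant. Assume that $f$ is stationary and $K$-regular, and that $f(x)$ is independent of $Df(x)$. Put*
$$w_\alpha(x)=\det(M^*M+\alpha^2I)^{1/2},\qquad M=DF(x)DF_0(x)^{-1}.$$
*Let $\mathcal M$ be a Borel set of matrices such that, for some $\alpha,a>0$ and all large $N$,*
$$\sup_x\mathbb E\big[w_\alpha(x)\mathbf 1\{DF(x)\in\mathcal M\}\big]\le e^{-aN}.$$
*Then for all $R,\vartheta>0$ there is $\delta_0>0$ such that w.o.p. the following holds. For no $x\in B_R$ with $|F(x)|\le\delta_0$ does $\mathcal M$ contain the operator norm ball of radius $\vartheta$ about $DF(x)$.*

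*Proof.* Put $H=DF^*DF+\alpha^2DF_0^*DF_0$, so that $(\det H)^{1/2}=|\det DF_0|\,w_\alpha$. Consider
$$\mathcal I=\int\gamma_\varepsilon(F(x))\,(\det H(x))^{1/2}\,\mathbf 1\{DF(x)\in\mathcal M\}\,dx.$$
Independence, stationarity and the substitution $x\mapsto F_0(x)$ give $\mathbb E\,\mathcal I\le e^{-aN}$.

Take $\delta_0=\varepsilon^2$ and suppose that $\bar x$ violates the conclusion. Substitute $x=\bar x+\varepsilon H(\bar x)^{-1/2}g$ with $|g|\le2$. On the event of Lemma 2.1 and for small $\varepsilon$, we have $DF(x)\in\mathcal M$ and
$$|F(x)|\le\varepsilon|g|+C_\alpha\varepsilon^2,\qquad\det H(x)\ge e^{-C_\alpha\varepsilon N}\det H(\bar x).$$
So $\mathcal I\ge\frac12e^{-C_\alpha\varepsilon N}$. Choose $C_\alpha\varepsilon<a/2$ and apply Markov's inequality. ∎

### 5.3 The criterion and its sharpness

*Proof of Theorem 2.4.* The map $F_0(x)=Ax+b(x)$ meets the hypotheses of Lemma 5.4, because $A^{-1}b$ is $(1-1/K)$-Lipschitz. A stationary scalar Gaussian field is independent of its gradient at the same point, so $f(x)$ is independent of $Df(x)$.

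Take $\mathcal M=\{M:\mu_\lambda(M)<c_0\}$, with $c_0$ from Lemma A.2. By that lemma and the Cauchy–Schwarz inequality, the moment hypothesis holds for small $\alpha$. Use $\vartheta=c_0/2$. Then w.o.p.
$$x\in B_R,\quad|F(x)|\le\delta_0\quad\Longrightarrow\quad\mu_\lambda(DF(x))\ge c_0/2.$$
Decrease $\delta_0$ so that Lemma 2.2 applies at all such points.

By (4.1), a solution of $\dot x=F+e$ reaches $B_R$ by time $\lambda^{-1}\log(1+|x(0)|)+C$. The orbit of $F$ from that point is confined after a bounded time. By Proposition 5.3, it reaches a point $a$ with $|F(a)|\le\delta_0$ after a further bounded time.

If $c$ is small, Gronwall's inequality puts the perturbed solution within $r_1$ of $a$ at that time. By Lemma 2.2 it converges to an asymptotically stable equilibrium.

The basins of these equilibria are open and disjoint, and they cover $\mathbb R^N$. So there is only one, say $x^*$. The bound on the entrance time and (4.1) give
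$$|x(t)-x^*|\le Ce^{-\lambda t}(1+|x(0)|).$$
This proves (2.3) when $|x(0)-x^*|\ge r_1$. Lemma 2.2 covers the remaining case. ∎

*Proof of Proposition 2.5.* Choose $z$ with $\operatorname{Re}z\ge-\lambda$ such that $G=(z-A)^{-1}$ satisfies $\sigma\|G\|_2\ge1+1/K$. Put $J=Df(x)$ and expand $e^{t(A+J)}=\sum_kM_k(t)$ in powers of $J$.

On the event $\|J\|\le C$ we have $\|M_k(t)\|\le C^{k+1}t^ke^{-(\lambda+c)t}/k!$. Also $\int_0^\infty e^{-zt}M_k(t)\,dt=G(JG)^k$. By (R2), in probability,
$$\|M_k(t)\|_2\le\|e^{t(A+J)}\|_2+o(1),\qquad\|G(JG)^k\|_2=\sigma^k\|G\|_2^{k+1}+o(1).$$
Take $k$ large, and then $T$ large. With probability tending to one,
$$Z(x):=\int_0^Te^{\lambda t}\|e^{tDF(x)}\|_2\,dt\ge\frac{C_0}{\lambda'-\lambda}+3.$$
Concentration at speed $N^2$ and a net, as in Step 2 of Lemma 4.1, show that w.o.p. $Z(x)>C_0/(\lambda'-\lambda)$ for all $x\in B_R$. This implies the claim. ∎

## 6 Convergence in the Fyodorov–Khoruzhenko model

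Write $\Gamma(x)=\Gamma_U(|x|^2/2)$. The field $(\sum_j\partial_jU_{ij})_i$ has covariance $N^{-2}(\partial_i\partial_k\Gamma-\delta_{ik}\Delta\Gamma)(x-y)$. Let $\tilde V$ be an independent Gaussian field with covariance $N^{-2}\Gamma(x-y)$. Then
$$\tilde f_i=\sum_j\partial_jU_{ij}+\partial_i\tilde V$$
has i.i.d. components. Its Jacobian has independent entries of variance $(1+2/N)/N$. By stationarity, $\mathbb E|\tilde f(x)-\tilde f(y)|^2\le(1+2/N)|x-y|^2$.

The fourth moment assumption makes $\tilde f$, $\nabla V$ and $\sqrt N\,\nabla\tilde V$ all $K$-regular for some $K$. In particular, w.o.p. $\nabla\tilde V$ is $O(N^{-1/2})$ in $C^2$ on each fixed ball.

### 6.1 All initial states

*Proof of Theorem 2.7(b).* By Lemma 2.1 there are $R_1$ and $\kappa\ge1$ such that w.o.p. $|f(x)|\le|x|/2$ for $|x|\ge R_1/2$, and $\|D^2V\|\le\kappa$ on $B_{2R_1}$. The hypothesis implies $m>1$. So $B_{R_1}$ is forward invariant, and all equilibria lie in $B_{R_1/2}$.

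Let $\chi:\mathbb R^N\to B_{2R_1}$ be a smooth radial $1$-Lipschitz map that is the identity on $B_{R_1}$ and has $\|D^2\chi\|\le C$. Condition on $V$, and apply Theorem 2.4 to the Gaussian field $\sqrt{1-\tau}\tilde f$ with
$$A=-mI,\qquad b=-\sqrt\tau\,(\nabla V)\circ\chi,\qquad e=-\sqrt{1-\tau}\,(\nabla\tilde V)\circ\chi.$$
Here $\rho_2=\rho_\infty=1/(m-\lambda)$, so condition 4 holds for large $N$. This system agrees with (1.1) on $B_{R_1}$, which proves (2.3) there.

Since $\lambda<m$, Lemma 2.1 shows that a solution starting outside $B_{R_1}$ satisfies $|x(t)|\le Ce^{-\lambda t}|x(0)|$ until it enters. So (2.3) holds everywhere. ∎

*Proof of Theorem 2.7(c).* By Lemma 2.1, w.o.p. all equilibria lie in a fixed ball. Choose $\lambda_0$ between $\max(m-1,0)$ and $\min(\lambda,m)$. Apply Proposition 2.5 to $-mx+\tilde f$, with rates $\lambda_0<\lambda$ and $C_0=2C$. Its conclusion survives the $o(1)$ change of Jacobian caused by $\nabla\tilde V$, with $C$ in place of $2C$. This contradicts the linearization of (2.3). ∎

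### 6.2 Prescribed initial states

*Proof of Theorem 2.7(a).* We work with $\hat f=-\sqrt\tau\nabla V+\sqrt{1-\tau}\tilde f$ and $F(x)=-mx+\hat f(x)$. With $u=|x-y|^2/2$, locally uniformly,
$$N\operatorname{Cov}(\hat f(x),\hat f(y))=\big(\Gamma_1(u)+O(1/N)\big)I-\Gamma_2(u)(x-y)(x-y)^*,$$
where $\Gamma_1=-\tau\Gamma_V'-(1-\tau)\Gamma_U'$ and $\Gamma_2=\tau\Gamma_V''$. We have
$$\Gamma_1(0)-\Gamma_1(u)\le u,\qquad0\le\Gamma_2\le\Gamma_2(0)=\tau. \tag{6.1}$$
For $\xi=N^{-1}\operatorname{div}\hat f$, differentiation gives
$$N\operatorname{Cov}(\xi(x),\hat f(y))=-\Gamma_2(u)(x-y)+O(1/N),\qquad\operatorname{Var}\xi(x)=\tau/N+O(N^{-2}). \tag{6.2}$$
It suffices to consider a sequence of initial states $x$ whose norms converge.

*Step 1. The limit of the Euler scheme.* We use successive Gaussian conditioning, as in Bolthausen [4]; see [3] for isotropic gradient fields. Fix $n$ and $h\le1/(m+1)$. Run the Euler scheme first from $x$ and then from $0$:
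$$x_0=x,\qquad x_n=0,\qquad x_{k+1}=(1-hm)x_k+hy_k\ \ (k+1\ne n),\qquad y_k=\hat f(x_k)+h\zeta_k.$$
The indices are less than $2n$.

We define a deterministic model of this scheme in a Hilbert space. Take $\mathbf x_0$ of length $\lim|x|$ and $\mathbf x_n=0$, and use the same recursion with
$$\mathbf y_k=\mathbf g_k+\sum_{j<k}\beta_{kj}(\mathbf x_j-\mathbf x_k),\qquad\beta_{kj}=\Gamma_2(u_{kj})G_{kj}. \tag{6.3}$$
Here $u_{kj}=|\mathbf x_k-\mathbf x_j|^2/2$. The $G_{kj}$ are the coefficients in the representation $\mathbf x_k=\omega_k\mathbf x_0+\sum_{j<k}G_{kj}\mathbf g_j$ produced by the recursion, and $G_{kj}=0$ for $j\ge k$. The vectors $\mathbf g_k$ are chosen successively, orthogonal to $\mathbf x_0$, with
$$\langle\mathbf g_k,\mathbf g_j\rangle=Q_{kj}:=\Gamma_1(u_{kj})+h^2\delta_{kj}.$$
This is possible because $\Gamma_1$ is a mixture of Gaussian kernels.

Define $g_k\in\mathbb R^N$ by $y_k=g_k+\sum_j\beta_{kj}(x_j-x_k)$. Then $x_k=\omega_kx_0+\sum_jG_{kj}g_j$. We claim that the Gram matrix of $(x_0,g_0,g_1,\dots)$ converges in probability to that of the model, and that
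$$\xi(x_k)\to-\beta_k,\qquad\beta_k:=\sum_j\beta_{kj}. \tag{6.4}$$

Assume the Gram statement for $g_0,\dots,g_{k-1}$. Given $y_0,\dots,y_{k-1}$, Bayes' formula shows that $\hat f$ has the usual Gaussian conditional law, with the points $x_j$ treated as deterministic. Let $\Sigma_{ij}/N$ be the covariance of $y_i$ and $y_j$ computed with those points fixed.

Put $v_j=\sum_{l<k}(Q^{-1})_{jl}g_l$, where $Q$ is restricted to indices below $k$. Then $\langle x_i,v_j\rangle\to G_{ij}$ for $i\le k$. Since $G_{jj}=0$,
$$\sum_{j<k}\Sigma_{ij}v_j=\sum_{j<k}Q_{ij}v_j+\sum_{j<i}\beta_{ij}(x_j-x_i)+o(1)\qquad(i\le k). \tag{6.5}$$
For $i<k$ the right side is $y_i+o(1)$. As $\Sigma\ge h^2I$, we get $\Sigma^{-1}y=v+o(1)$ on these indices. So (6.5) with $i=k$ gives the conditional mean of $y_k$.

The conditional covariance of $y_k$ is at most $(C/N)I$. On the orthogonal complement of $x_0,\dots,x_k$ it equals $(\varsigma^2+o(1))I/N$, where $\varsigma^2=Q_{kk}-Q_{k\cdot}Q^{-1}Q_{\cdot k}$. Thus $g_k-\sum_jQ_{kj}v_j$ has limiting length $\varsigma$ and is asymptotically orthogonal to the earlier vectors. This completes the induction. The same conditioning and (6.2) give (6.4).

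*Step 2. Convergence of the model.* Within each run,
$$\mathbf x_{k+1}=(1-hm-h\beta_k)\mathbf x_k+h\sum_j\beta_{kj}\mathbf x_j+hm\,\frac{\mathbf g_k}m.$$
By induction and (6.1), $0\le\beta_k\le\tau/m$, and $\mathbf x_k$ is a convex combination of the starting point and the vectors $\mathbf g_j/m$ of its run. The weight of $\mathbf g_j/m$ is $mG_{kj}$.

Let $T_k$ be the time elapsed in the current run. Assign the age $(k-j)h$ to $\mathbf g_j/m$ and the age $T_k$ to the starting point. The mean age $a_k$ of the combination satisfies
$$a_{k+1}=h+(1-hm-h\beta_k)a_k+h\sum_j\beta_{kj}\big(a_j+(k-j)h\big).$$
Since $\sum_j\beta_{kj}(k-j)h\le\tau a_k/m$, induction gives $a_k\le(m-\tau/m)^{-1}$. So the total weight of ages at least $L$ is at most $C/L$.

All the vectors are bounded by a constant, and (6.1) gives $|\mathbf g_k-\mathbf g_j|\le|\mathbf x_k-\mathbf x_j|+2h$. Let $d(t)$ be the diameter of $\{\mathbf x_k:T_k\ge t\}$, taken over both runs. Taking a convex hull does not increase the diameter, so
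$$d(t+L)\le\frac{d(t)+2h}m+\frac CL.$$
Since $m>1$, for each small $\delta$ there is $T\ge1/\delta$ such that $d(T)\le\delta^2$ for all small $h$ and all $n$. The bound on the ages then gives $|\beta_k-\tau/m|\le C\delta$ when $T_k\ge2T$.

Take $nh\ge2T+2$. Up to that time the Euler error is w.o.p. at most $C_Th$, so we may fix $h$ small. Let $a$ and $a'$ be the positions at time $2T$ of the orbits of $F$ from $x$ and from $0$. They lie in a ball that does not depend on $\delta$. With probability tending to one,
$$|a-a'|+|F(a)|+|\xi(a)+\tau/m|\le C\delta. \tag{6.6}$$
The bound on $F(a)$ holds because the orbit has bounded acceleration and moves by at most $2\delta^2$ during $[2T,2T+\delta]$.

*Step 3. Local stability.* At a given point write $D\hat f=J^0+\xi I$, with $J^0$ traceless. By orthogonal invariance, the jointly Gaussian objects $\hat f$, $J^0$ and $\xi$ at that point are independent. Differentiating the covariance twice shows that $J^0$ can be coupled to within $o(1)$, in operator norm, of the matrix in (R1).

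Put $z_0=m+\tau/m$. The assumption on $\lambda$ says that $z_0-\lambda>1+\tau$. By (R1) and concentration, there are $c_0,a_0>0$ such that for large $N$
$$\mathbb P\big(\mu_\lambda(J^0-z_0)<3c_0\big)\le e^{-4a_0N}.$$

Let $M_0=(z_0-J^0)/m$ and $w^0=\det(M_0^*M_0+\alpha^2I)^{1/2}$. By (2.1) and the bound on the least singular value, the median of $N^{-1}\log w^0$ is at most $\tau/(2m^2)+C\alpha^2+o(1)$. The function $\log w^0$ is $\sqrt N/\alpha$-Lipschitz in the Hilbert–Schmidt metric. So concentration gives
$$(\mathbb E(w^0)^2)^{1/2}\le\exp\Big(N\Big(\frac\tau{2m^2}+C\alpha^2+o(1)\Big)\Big).$$

For $\vartheta\le c_0/2$ take
$$\mathcal M=\{M:\ \mu_\lambda(M)<2c_0,\ |N^{-1}\operatorname{tr}M+z_0|\le2\vartheta\}.$$
If $DF\in\mathcal M$, then $|\xi+\tau/m|\le2\vartheta$, $\mu_\lambda(J^0-z_0)<3c_0$ and $w_\alpha\le e^{2\vartheta N/\alpha}w^0$. By (6.2),
$$\mathbb P(|\xi+\tau/m|\le2\vartheta)\le\exp\Big(-N\Big(\frac\tau{2m^2}-C\vartheta-o(1)\Big)\Big).$$
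The two terms $\tau/(2m^2)$ cancel. Independence and the Cauchy–Schwarz inequality give
$$\mathbb E[w_\alpha\mathbf 1\{DF\in\mathcal M\}]\le\exp\big(N(C\alpha^2+2\vartheta/\alpha+C\vartheta-2a_0+o(1))\big)\le e^{-a_0N},$$
if first $\alpha$ and then $\vartheta$ are small.

Apply Lemma 5.4 with $F_0(x)=-mx$. For small $\delta$, w.o.p. every point $a$ of our ball that satisfies the bounds on $F$ and $\xi$ in (6.6) has $\mu_\lambda(DF(a))\ge c_0$.

Finally, apply Lemma 2.2 at $a$ with $e=-\sqrt{1-\tau}\,\nabla\tilde V$. At time $2T$ the solutions of (1.1) from $x$ and from $0$ are within $C\delta+o(1)$ of $a$. So both converge at rate $\lambda$ to the same equilibrium. Define $x^*=\lim_t\phi_t(0)$ when this limit exists, and $x^*=0$ otherwise. ∎

## Appendix A. Bounds for the Jacobian at a given point

The first lemma is a regularized form of the second moment computation for characteristic polynomials used in [5].

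**Lemma A.1.** *Let $W$ be a complex $N\times N$ matrix with i.i.d. centred rows and $\mathbb E\|W\|_2^2\le\theta^2<1$. For $0<\alpha\le1$,*
$$\mathbb E\det\big((I-W)^*(I-W)+\alpha^2I\big)\le\frac{e^{2\alpha N}}{1-\theta^2}.$$

*Proof.* Let $w_i$ be the rows of $W$. The determinant is the squared norm of the exterior product of the vectors $(e_i,\alpha e_i)-(w_i,0)$.

Expand this product according to the set $S$ of indices at which $(w_i,0)$ is chosen. Different sets give orthogonal terms in $L^2$. Projecting $(e_j,0)$ off $(e_j,\alpha e_j)$ leaves a vector of length at most $\alpha$. So, by the Cauchy–Binet formula, the term of $S$ has squared norm at most
$$(1+\alpha^2)^N\sum_{|S'|=|S|}\alpha^{|S\triangle S'|}|\det W_{SS'}|^2.$$

Let $\Sigma$ be the Hermitian covariance of a row, so that $\operatorname{tr}\Sigma\le\theta^2$. For $|S|=|S'|=k$ we have $\mathbb E|\det W_{SS'}|^2=k!\det\Sigma_{S'S'}$. Finally,
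$$\sum_S\alpha^{|S\triangle S'|}\le(1+\alpha)^N,\qquad\sum_{|S'|=k}k!\det\Sigma_{S'S'}\le\theta^{2k}.$$
Summing over $k$ proves the lemma. ∎

**Lemma A.2.** *Under Assumption 2.3 there is $c_0>0$ such that, for each $x$, w.o.p. $\mu_\lambda(DF(x))\ge c_0$. Moreover, with $F_0=A+b$, we have $\mathbb Ew_\alpha(x)^2\le Ce^{2\alpha N}$ for $0<\alpha\le1$. All constants are uniform in $x$.*

*Proof.* Let $J=Df(x)$ and $\operatorname{Re}z\ge-\lambda$. Put $B=z-A-Db(x)$ and $W=JB^{-1}$, so that $z-DF(x)=(I-W)B$. A Neumann series gives
$$\|B^{-1}\|\le K^2,\qquad\sigma\|B^{-1}\|_2\le\frac{\sigma\rho_2}{1-\ell\rho_\infty}\le\theta:=1-\frac1K.$$
So Lemma A.1 applies to $W$. Taking $z=0$ proves the bound on $w_\alpha$.

By stationarity, $\|J\|\le C$ w.o.p., so only bounded $z$ matter. By a finite net, it suffices to bound $s_{\min}(I-W)$ from below for each such $z$, with uniform constants.

Identify $\mathbb C^N$ with $(\mathbb R^N)^2$, and let $\gamma_\varepsilon$ also denote the product density. For $\varepsilon\le1$ put
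$$\mathcal I=\int_{\varrho\le|v|\le\varrho+2}\gamma_\varepsilon(v-Wv)\,dv,\qquad q(v)=|B^{-1}v|.$$
We have $\mathbb E\gamma_\varepsilon(v-Wv)=p_Q(v)$, where $Q=Q(v)\ge\varepsilon^2I$ is a $2\times2$ matrix with $\operatorname{tr}Q\le\sigma^2q(v)^2+2\varepsilon^2$. Hence
$$\bar q(Q)=\|B^{-1}\|_2(\operatorname{tr}Q)^{1/2}\le\theta q(v)+C.$$
Since $q(v)\ge c|v|$, a large constant $\varrho$ makes $q(v)\ge\bar q(Q)+2$ on the domain of integration. Lemma 3.1 gives $\mathbb E\,\mathcal I\le e^{-aN}$ for large $N$, with $a>0$ independent of $\varepsilon$.

Suppose that $s_{\min}(I-W)\le\varepsilon^2$, and let $\bar v$ be a corresponding singular vector of length $\varrho+1$. Put $H=(I-W)^*(I-W)+\alpha^2I$. For $\varepsilon\le\alpha/2$, the substitution $v=\bar v+\varepsilon H^{-1/2}g$ with $|g|\le2$ gives
$$\mathcal I\ge\frac{e^{-C\varepsilon N}}{2\det H}.$$
By Lemma A.1, w.o.p. $\det H\le e^{3\alpha N}$. Choose $\alpha$, and then $\varepsilon$, so that $3\alpha+C\varepsilon<a/2$. Markov's inequality shows that w.o.p. $s_{\min}(I-W)>\varepsilon^2$. ∎
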